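# Non-uniqueness in phaseless inverse scattering at fixed energy in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a compactly supported potential from its differential scattering cross section, given at one energy for all incident and all outgoing directions. We show that in dimension two the solution is not unique, even modulo Euclidean motions. At every energy and in every disk there are arbitrarily many real, smooth, pairwise non-congruent potentials with exactly the same cross section. The same holds for refractive indices at fixed frequency. Pairs of such potentials are given by explicit formulas, and one member of a pair can be prescribed arbitrarily on a disk.

## 1. Introduction

Our subject is the equation
$$-\Delta\psi+v(x)\psi=E\psi,\qquad x\in\mathbb R^d,\quad d\ge2,\quad E>0,\tag{1.1}$$
where
$$v\ \text{is real-valued, bounded and compactly supported}.\tag{1.2}$$
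It is the Schrödinger equation at energy $E$. With $v=E(1-n^2)$ it also describes time-harmonic waves in a medium with refractive index $n$.

For each $k\in\mathbb R^d$ with $k^2=E$, equation (1.1) has exactly one solution such that
$$\psi^+(x,k)=e^{ikx}+c\,\frac{e^{i|k||x|}}{|x|^{(d-1)/2}}\,f\Big(k,|k|\frac{x}{|x|}\Big)+O\big(|x|^{-(d+1)/2}\big),\qquad |x|\to\infty,\tag{1.3}$$
where $c=-\pi i(-2\pi i)^{(d-1)/2}|k|^{(d-3)/2}$. The scattering amplitude $f$ is a real-analytic function on
$$\mathcal M_E=\{(k,l)\in\mathbb R^d\times\mathbb R^d:\ k^2=l^2=E\}.$$
A quantum scattering experiment gives the differential cross section $|f|^2$ rather than $f$. Accordingly, there are two inverse problems at fixed $E$.

**Problem 1.1.** Find $v$ from $f$ on $\mathcal M_E$.

**Problem 1.2.** Find $v$ from $|f|^2$ on $\mathcal M_E$.

Problem 1.1 is uniquely solvable; see [N1] for $d\ge3$ and [Bu] for $d=2$. We shall use only the following consequence:
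$$d=2,\quad v\in C_0^\infty(\mathbb R^2)\ \text{real},\quad v\not\equiv0\quad\Longrightarrow\quad f\not\equiv0\ \text{on }\mathcal M_E.\tag{1.4}$$

Problem 1.2 is Problem 1.2a of [N3], with the largest possible set of data; see also Chapter X of [ChS]. It has one evident ambiguity (see [N2]):
$$\text{the amplitude of } v(\cdot-y)\ \text{is}\ e^{i(k-l)y}f(k,l).\tag{1.5}$$
Thus the basic question is the following.

**Problem 1.3.** Under assumption (1.2), does $|f|^2$ on $\mathcal M_E$ determine $v$ up to translation?

Many works avoid this question by using other data. In [N3] the amplitude $f$ is recovered from the intensity $|\psi^+|^2$ of the total field. Known background scatterers are added in [N2], [AHN], [HNS]. Superposed incident waves and reference balls are used in [XZZ], [ZG]. In [K] the energy varies, and [Ni] treats radial potentials in the semiclassical limit.

The known examples of non-uniqueness do not answer Problem 1.3 either.

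* In the Born approximation the data reduce to the modulus of the Fourier transform of $v$, which is the same for $u_1*u_2$ and $u_1(-\cdot)*u_2$. This ignores multiple scattering.
* There are different unitary, rotation invariant amplitudes with equal moduli [C], [IM], [DSZ]. These constructions do not provide potentials satisfying (1.2).
* For $d=2$ there are potentials of the Schwartz class with $f\equiv0$ at one energy [GN]. In that class uniqueness fails already for Problem 1.1.

In the present work we answer Problem 1.3 in the negative for $d=2$.

First, we give explicit formulas for pairs of real, smooth, compactly supported potentials with the same cross section at a given energy. They can be chosen so that no translation, rotation or reflection takes one to the other; see Theorem 2.1 and Corollary 2.1.

Second, we show that the number of such solutions of Problem 1.2 admits no bound. This remains true for arbitrarily weak potentials supported in an arbitrarily small disk; see Theorem 2.2.

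Third, we show that every smooth potential on a disk can be continued to a potential for which uniqueness fails; see Theorem 2.3.

To our knowledge, translations were previously the only known ambiguity in Problem 1.2 under assumption (1.2). We do not settle the case $d\ge3$.

Our main tool is the classical Moutard transform [M]. Two successive Moutard transforms were used to construct smooth decaying potentials in [TT] and, at positive energy, in [NTT]. It is also known that the Novikov–Veselov flows multiply $f$ by unimodular factors (see [G]), but these flows do not preserve compactness of the support. The new point is to take the Moutard transform with respect to an *evanescent plane wave which the potential does not scatter*. The support then stays compact, and two conjugate transforms of this kind change only the phase of $f$.

The precise statements are given in the next section. From now on $d=2$.

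## 2. Main results

Two potentials are called *congruent* if one is the composition of the other with an isometry of $\mathbb R^2$. We write
$$\mathcal B_\rho=\{|x|\le\rho\},\qquad \nabla^\perp=(-\partial_2,\partial_1),\qquad \Phi_\eta(k)=\frac{k_2-i\eta}{k_2+i\eta},\quad\eta>0.$$
Note that $|\Phi_\eta(k)|=1$ for $k=(k_1,k_2)\in\mathbb R^2$.

By an *orthogonal net* we mean a pair of real functions $X,Y\in C^\infty(\mathbb R^2)$ such that
$$\nabla Y=\gamma\,\nabla^\perp X\ \text{ for a smooth }\gamma>0,\qquad X=x_1,\ \ Y=x_2\ \text{ outside a compact set}.\tag{2.1}$$
Given such a net and $E,\eta>0$, we put
$$v_\pm=E+\frac{\Delta\sqrt\gamma}{\sqrt\gamma}-(E+\eta^2)|\nabla X|^2+\eta^2|\nabla Y|^2\mp2\eta\,\Delta Y.\tag{2.2}$$
These functions are real and smooth, and they vanish outside the compact set of (2.1).

**Theorem 2.1.** *For any orthogonal net and any $E,\eta>0$, the scattering amplitudes $f_\pm$ of the potentials (2.2) satisfy*
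$$f_-(k,l)=\frac{\Phi_\eta(l)}{\Phi_\eta(k)}\,f_+(k,l),\qquad (k,l)\in\mathcal M_E.\tag{2.3}$$
*In particular, $|f_-|^2=|f_+|^2$ on $\mathcal M_E$. If $v_+\not\equiv0$, then $v_-$ is not a translate of $v_+$.*

An elementary family of orthogonal nets is
$$X=x_1\exp\int_{|x|}^\infty\big(1-e^{\beta(t)}\big)\frac{dt}{t},\qquad Y=x_2\exp\int_{|x|}^\infty\big(1-e^{-\beta(t)}\big)\frac{dt}{t},\tag{2.4}$$
where $\beta\in C_0^\infty(]0,\rho[)$ is an arbitrary real function.

To exclude rotations and reflections we use points $y_1,\dots,y_J\in\mathbb R^2$, $J\ge3$, such that
$$\begin{gathered}y_1,y_2,y_3\ \text{are not collinear, and}\\ \text{the numbers } 0 \text{ and } |y_i-y_j|,\ i<j,\ \text{differ pairwise by more than }4\rho.\end{gathered}\tag{2.5}$$

**Corollary 2.1.** *Let $u$ be the potential $v_+$ given by (2.2), (2.4) with $\beta\not\equiv0$. Let $y_1,\dots,y_J$, $J\ge1$, have mutual distances greater than $2\rho$. Then the potentials*
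$$\sum_{i=1}^Ju(x-y_i)\qquad\text{and}\qquad\sum_{i=1}^Ju(y_i-x)$$
*have the same cross section on $\mathcal M_E$ and are not translates of each other. Under condition (2.5) they are not congruent.*

Thus one can turn every scatterer of the cluster by $180^\circ$ about its own centre without changing the exact cross section.

The next theorem is our main result.

**Theorem 2.2.** *Let $E>0$, $\varepsilon_0>0$, $m,N\in\mathbb N$. Let $D\subset\mathbb R^2$ be a non-empty open set and let $\eta_1,\dots,\eta_N$ be distinct positive numbers. Then there are $2^N$ pairwise non-congruent real potentials*
$$v_I\in C_0^\infty(D),\qquad \|v_I\|_{C^m}<\varepsilon_0,\qquad I\subseteq\{1,\dots,N\},$$
*whose scattering amplitudes satisfy*
$$f_I(k,l)=f_\emptyset(k,l)\prod_{j\in I}\frac{\Phi_{\eta_j}(l)}{\Phi_{\eta_j}(k)},\qquad (k,l)\in\mathcal M_E.\tag{2.6}$$
*In particular, all of them have the same cross section on $\mathcal M_E$.*

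Finally, non-uniqueness places no restriction on the size or form of the potential in any given bounded region.

**Theorem 2.3.** *Let $v_0\in C^\infty(\mathbb R^2)$ be real and let $E,R>0$. Then there are non-congruent real potentials $v_+,v_-\in C_0^\infty(\mathbb R^2)$ with the same cross section on $\mathcal M_E$ and with $v_+=v_0$ on $\mathcal B_R$.*

Theorem 2.1 and Corollary 2.1 are proved in Section 4, Theorem 2.2 in Sections 5 and 6, and Theorem 2.3 in Section 7. All the proofs use the lemmas of Section 3.

**Remark 2.1.** For $\varepsilon_0<E$ the functions $n_I=(1-v_I/E)^{1/2}$ are smooth positive refractive indices, equal to $1$ outside $D$. Hence Theorem 2.2 also holds for acoustic scattering at fixed frequency.

**Remark 2.2.** By (2.6), the scattering matrices of the $v_I$ at energy $E$ are conjugate by unitary multiplication operators. Therefore the ambiguity persists if all eigenphases and the complex forward amplitude $f(k,k)$ are added to the data. On the other hand, the $v_I$ are distinguished by the data $|\psi^+|^2$ of [N3].

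**Remark 2.3.** Formula (2.3) is easy to check to first order. Linearized nets have the form $X=x_1+\partial_1h$, $Y=x_2-\partial_2h$. The corresponding linear parts of $v_\pm$ satisfy, on $\mathcal M_E$,
$$\int e^{i(k-l)x}v_\pm\,dx=2|k-l|^2(k_2\mp i\eta)(l_2\pm i\eta)\int e^{i(k-l)x}h\,dx.$$

**Remark 2.4.** We do not claim that (1.5) and (2.6) exhaust the ambiguities of Problem 1.2. We also do not know whether one cross section can belong to infinitely many non-congruent potentials satisfying (1.2).

## 3. Moutard transform and scattering amplitude

Let $\kappa=\sqrt E$, $z=x_1+ix_2$, $\partial=\partial_z$, $\bar\partial=\partial_{\bar z}$. For $a,\lambda\in\mathbb C\setminus\{0\}$ put
$$e_a(x)=\exp\Big(\frac{i\kappa}{2}\Big(a\bar z+\frac za\Big)\Big),\qquad b_a(\lambda)=\frac{a-\lambda}{a+\lambda}.$$
Then $(\Delta+E)e_a=0$. If $|\lambda|=1$, then $e_\lambda=e^{ikx}$ with $k_1+ik_2=\kappa\lambda$.

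*3.1. One transform.* Let $\omega,\psi$ solve (1.1) with a smooth, possibly complex, potential $v$. The form
$$\Theta[\omega,\psi]=(\omega\,\partial\psi-\psi\,\partial\omega)\,dz-(\omega\,\bar\partial\psi-\psi\,\bar\partial\omega)\,d\bar z$$
is closed, because $\omega\Delta\psi=\psi\Delta\omega$. A direct computation gives
$$\Theta[e_a,e_\lambda]=d\big(b_a(\lambda)\,e_ae_\lambda\big),\qquad\lambda\ne-a.\tag{3.1}$$

If $\omega$ has no zeros, the Moutard transform $\tilde\psi$ of $\psi$ is defined, up to a constant of integration, by
$$d(\omega\tilde\psi)=\Theta[\omega,\psi].\tag{3.2}$$
This means that $\omega^{-2}\partial(\omega\tilde\psi)=\partial(\psi/\omega)$ and $\omega^{-2}\bar\partial(\omega\tilde\psi)=-\bar\partial(\psi/\omega)$. Hence $\operatorname{div}(\omega^{-2}\nabla(\omega\tilde\psi))=0$. That is, $\tilde\psi$ solves (1.1) with the potential
$$\tilde v=E+\omega\,\Delta(1/\omega)=v-2\Delta\log\omega.\tag{3.3}$$

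Let $|\lambda|=1$ and let $F$ be a smooth function on the unit circle. We say that a solution $\psi$ is *of type* $(\lambda,F)$ if, uniformly in the direction of $x$,
$$\psi(x)=e_\lambda(x)+c\,|x|^{-1/2}e^{i\kappa|x|}F(z/|z|)+O(|x|^{-3/2}).$$

**Lemma 3.1.** *Suppose that $\omega$ has no zeros and $\omega=e_a$ outside $\mathcal B_R$, where $|a|\neq1$. Let $\psi$ be of type $(\lambda,F)$. Then, for a suitable constant in (3.2), the solution $\tilde\psi/b_a(\lambda)$ is of type $(\lambda,\,b_aF/b_a(\lambda))$.*

*Proof.* Since $|a|\ne1$, we have $|e_a(x)|=e^{-\sigma\,\theta x}$ for some $\sigma>0$ and some unit vector $\theta$. Outside $\mathcal B_R$ we have $v=0$. There the function $\psi^s=\psi-e_\lambda$ is a bounded solution of the Helmholtz equation, so $\nabla\psi^s$ is bounded too.

Put $W=\omega\tilde\psi-b_a(\lambda)e_ae_\lambda$. By (3.1), outside $\mathcal B_R$ we have
$$dW=\Theta[e_a,\psi^s],\qquad|\nabla W(x)|\le Ce^{-\sigma\,\theta x}.$$
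Hence $W(x+t\theta)$ has a limit as $t\to+\infty$, and this limit does not depend on $x$. We choose the constant in (3.2) so that the limit is zero.

Let $r=|x|$ be large. There is a path $\Gamma$ from $x$ to infinity in $\{|y|\ge R+1\}$ which consists of a segment orthogonal to $\theta$, of length at most $R+1$, followed by a ray with direction $\theta$. Then
$$W(x)=-\int_\Gamma\Theta[e_a,\psi^s].\tag{3.4}$$
Put $\lambda'=z/|z|$ and $A=c\,r^{-1/2}e^{i\kappa r}F(\lambda')$, and write
$$\psi^s(y)=A\,e_{\lambda'}(y-x)+\varphi(y).$$
For $|y|\ge R$ we have
$$|\varphi(y)|\le Cr^{-3/2}(1+|y-x|^2).$$
For $|y-x|\le r/2$ this follows from the asymptotics of $\psi$ and Taylor's formula. For $|y-x|\ge r/2$ it follows from the boundedness of $\psi^s$. Since $\varphi$ solves the Helmholtz equation, interior estimates give the same bound for $\nabla\varphi$ on $\Gamma$.

By (3.1), the plane wave contributes $b_a(\lambda')A\,e_a(x)$ to (3.4). Since $e_a$ decays exponentially along $\Gamma$, the contribution of $\varphi$ is $O(r^{-3/2})|e_a(x)|$. Dividing by $e_a(x)$ we obtain
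$$\tilde\psi(x)=b_a(\lambda)e_\lambda(x)+b_a(\lambda')A+O(r^{-3/2}).$$
As $b_a$ has no zeros or poles on the unit circle, the lemma follows. ∎

*3.2. Two conjugate transforms.* For $\eta>0$ put
$$q=\sqrt{E+\eta^2},\qquad a=a(\eta)=(q-\eta)/\kappa\in\,]0,1[.$$
Then $1/a=(q+\eta)/\kappa$ and
$$e_a=e^{iqx_1-\eta x_2},\qquad\bar e_a=e_{-1/a},\qquad b_a(-1/a)=-q/\eta.\tag{3.5}$$
Moreover, for $k_1+ik_2=\kappa\lambda$, $|\lambda|=1$,
$$b_a(\lambda)\,b_{-1/a}(\lambda)=\frac{\lambda-\lambda^{-1}+2\eta/\kappa}{\lambda-\lambda^{-1}-2\eta/\kappa}=\Phi_\eta(k).\tag{3.6}$$

Let $v$ be real and smooth. Let $\omega$ be a solution of (1.1) without zeros, equal to $e_a$ outside a compact set $K$ with connected complement. Then $\bar\omega$ is a solution too, and the form $\Theta[\omega,\bar\omega]$ is real. By (3.1) and (3.5), there is a unique real function $\tau$ such that
$$d\tau=-\frac\eta q\,\Theta[\omega,\bar\omega],\qquad\tau=e^{-2\eta x_2}\ \text{ outside }K.\tag{3.7}$$

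**Lemma 3.2.** *If $\tau>0$ everywhere, then $v'=v-2\Delta\log\tau$ is real, smooth and supported in $K$. Its amplitude is*
$$f'(k,l)=\frac{\Phi_\eta(l)}{\Phi_\eta(k)}\,f(k,l),\qquad (k,l)\in\mathcal M_E.$$

*Proof.* The first assertion is clear. The function $\omega'=\tau/\omega$ is a multiple of a Moutard transform of $\bar\omega$, so it solves (1.1) with the potential (3.3). It has no zeros and equals $e_{-1/a}$ outside $K$. The Moutard transform with respect to $\omega'$ leads to the potential
$$v-2\Delta\log\omega-2\Delta\log\omega'=v'.$$
Apply Lemma 3.1 to $\psi^+(\cdot,k)$ twice, first with $\omega$ and then with $\omega'$. By (3.6) we obtain a solution for $v'$ with the asymptotics (1.3), in which $f(k,l)$ is multiplied by $\Phi_\eta(l)/\Phi_\eta(k)$. Since $v'$ is real, this is its scattering solution. ∎

*3.3. Non-congruence.*

**Lemma 3.3.** *Let $v,v'\in C_0^\infty(\mathbb R^2)$ be real and $v\not\equiv0$.*

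*(1) Suppose that $f'(k,l)=b(\lambda')b(\lambda)^{-1}f(k,l)$ on $\mathcal M_E$, where $k_1+ik_2=\kappa\lambda$, $l_1+il_2=\kappa\lambda'$, and $b$ is a rational function, unimodular on the unit circle, with a zero in $\mathbb C\setminus\{0\}$. Then $v'$ is not a translate of $v$.*

*(2) Suppose that $v=\sum_iu_i(\cdot-y_i)$ and $v'=\sum_iu_i'(\cdot-y_i)$, where the $y_i$ satisfy (2.5), all $u_i,u_i'$ are supported in $\mathcal B_\rho$, and*
$$u_1=u_2=u_3\not\equiv0,\qquad u_1'=u_2'=u_3'\not\equiv0.$$
*Then every isometry $T$ with $v'=v\circ T$ is a translation.*

*Proof.* (1) Let $v'=v(\cdot-y)$. By (1.4) and (1.5), we have $b(\lambda)e_\lambda(y)=b(\lambda')e_{\lambda'}(y)$ on a non-empty open subset of $\mathcal M_E$. So the function $\lambda\mapsto b(\lambda)e_\lambda(y)$ is a non-zero constant on an arc, and hence on $\mathbb C\setminus\{0\}$. This is impossible, since $b$ has a zero there.

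(2) The distance between a point of $y_i+\mathcal B_\rho$ and a point of $y_j+\mathcal B_\rho$ differs from $|y_i-y_j|$ by at most $2\rho$. By (2.5), it shows whether $i\neq j$, and in that case it determines the pair $\{i,j\}$.

Apply this to triples of points taken from the first three parts of the supports. It follows that $T$ maps the $i$-th part of $\operatorname{supp}v'$ onto the $i$-th part of $\operatorname{supp}v$ for $i=1,2,3$. Let $p$ and $p'$ be the barycentres of $|u_1|$ and $|u_1'|$. Then $T(y_i+p')=y_i+p$ for three non-collinear points $y_i$, so $T$ is a translation. ∎

## 4. Proofs of Theorem 2.1 and Corollary 2.1

*4.1. Proof of Theorem 2.1.* We prescribe the amplitude and the phase of a solution and read off the potential. For real plane waves this is a known way of designing non-scattering media; see, e.g., [KHP]. Put
$$\omega=\sqrt\gamma\,g,\qquad g=e^{iqX-\eta Y}.\tag{4.1}$$
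From (2.1) we have
$$\nabla X\cdot\nabla Y=0,\qquad\operatorname{div}(\gamma\nabla X)=0,\qquad\operatorname{div}(\gamma^{-1}\nabla Y)=0.$$
The last identity gives $\gamma^{-1}\operatorname{div}(\gamma\nabla Y)=2\Delta Y$. Therefore
$$\frac{\Delta\omega}{\omega}=\frac{\Delta\sqrt\gamma}{\sqrt\gamma}+\frac{\operatorname{div}(\gamma\nabla g)}{\gamma g}
=\frac{\Delta\sqrt\gamma}{\sqrt\gamma}-q^2|\nabla X|^2+\eta^2|\nabla Y|^2-2\eta\Delta Y=v_+-E.\tag{4.2}$$
So $\omega$ is a solution for $v_+$. It has no zeros and equals $e_a$ outside a disk.

Next, (2.1) can be written as $\partial Y=-i\gamma\,\partial X$. Hence
$$\omega\,\partial\bar\omega-\bar\omega\,\partial\omega=-2iq\gamma e^{-2\eta Y}\partial X=-\frac q\eta\,\partial e^{-2\eta Y}.$$
Thus the function (3.7) is $\tau=e^{-2\eta Y}>0$, and
$$v_+-2\Delta\log\tau=v_++4\eta\Delta Y=v_-.$$
Formula (2.3) now follows from Lemma 3.2. The last assertion follows from Lemma 3.3(1) with $b=b_ab_{-1/a}$. Theorem 2.1 is proved.

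*4.2. Proof of Corollary 2.1.* In polar coordinates (2.4) reads $X=X_0(r)\cos\phi$, $Y=Y_0(r)\sin\phi$, where
$$rX_0'=e^{\beta}X_0,\qquad rY_0'=e^{-\beta}Y_0.$$
This gives (2.1) with $\gamma=e^{-\beta}Y_0/X_0$. Near the origin $X,Y$ are linear and $\gamma$ is constant, so all these functions are smooth.

Since $X,Y$ are odd and $\gamma$ is even, (2.2) gives $v_-(x)=u(-x)$. In addition, $u(-x)-u(x)=4\eta\Delta(Y-x_2)$, and $Y-x_2$ is a non-zero function with compact support. Hence $u\not\equiv0$.

Now add to $(x_1,x_2)$ the translates of $(X-x_1,Y-x_2)$ by $y_1,\dots,y_J$. Their supports are disjoint, so the result is again an orthogonal net. Its potentials (2.2) are the two sums of the corollary. It remains to apply Theorem 2.1 and Lemma 3.3(2). Corollary 2.1 is proved.

## 5. Proof of Theorem 2.2

Put $a_j=a(\eta_j)$ and $a_{N+j}=-1/a_j$ for $j=1,\dots,N$. The $4N$ numbers $\pm a_1,\dots,\pm a_{2N}$ are distinct. For $j=1,\dots,2N$ let
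$$\mathsf e_j=e_{a_j}=e^{ik^jx},\qquad P_j=\mathsf e_j^{-1}(\Delta+E)\,\mathsf e_j=\Delta+2ik^j\cdot\nabla,$$
where $k^j\in\mathbb C^2$, $(k^j)^2=E$. We need a real potential which scatters none of the waves $\mathsf e_j$.

**Proposition 5.1.** *Let $\Pi=[-s,s]^2$, $s>0$. For all small $\varepsilon>0$ there are $u,\mu_1,\dots,\mu_N\in C^\infty(\mathbb R^2)$, supported in $\Pi$, such that $u$ is real, $u\not\equiv0$, and*
$$P_j\mu_j=u\,(1+\mu_j),\qquad j=1,\dots,N.\tag{5.1}$$
*For each $r$, the $C^r$ norms of these functions are $O(\varepsilon)$.*

Proposition 5.1 is proved in Section 6.

Choose $\rho$ and $y_1,y_2,y_3$ satisfying (2.5) so that $y_i+\mathcal B_\rho\subset D$. Take $\Pi\subset\mathcal B_\rho$ and put
$$K=\bigcup_{i=1}^3(y_i+\Pi),\qquad v_\emptyset=\sum_{i=1}^3u(\cdot-y_i),\qquad\omega_j=\mathsf e_j\Big(1+\sum_{i=1}^3\mu_j(\cdot-y_i)\Big).$$
By (5.1), each $\omega_j$ solves (1.1) with $v=v_\emptyset$.

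Call a function, depending on $\varepsilon$, *$j$-admissible* if it has the form $\mathsf e_j(1+\sum_i\mu(\cdot-y_i))$, where $\mu$ is smooth, supported in $\Pi$, and $O(\varepsilon)$ in every $C^r$. For small $\varepsilon$ such a function has no zeros.

Let $\omega$ and $\psi$ be a $j$-admissible and a $j'$-admissible solution of the same equation, with $j\ne j'$. We claim that the constant in (3.2) can be chosen so that
$$\tilde\psi/b_{a_j}(a_{j'})\quad\text{is } j'\text{-admissible}.\tag{5.2}$$
Indeed, $b_{a_j}(a_{j'})$ is finite and non-zero, and the complement of $K$ is connected. So by (3.1) we can make the function (5.2) equal to $\mathsf e_{j'}$ outside $K$. On each square it is then found by integrating (3.2) from the boundary, which gives the $O(\varepsilon)$ bounds. A translation multiplies $\mathsf e_j$ and $\mathsf e_{j'}$ by constants, so the same $\mu$ occurs on all three squares. This proves (5.2).

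Now fix $I$ and treat its elements in increasing order. Suppose that the current potential is real and has a $j$-admissible solution for every $j\le N$ not yet treated. Let $j$ be the next element of $I$, and let $\omega$ be the corresponding solution. Then $\bar\omega$ is $(N+j)$-admissible, and by (5.2) so is $\omega'=\tau/\omega$. In particular, $\tau>0$ for small $\varepsilon$.

Lemma 3.2 gives a new real potential, whose amplitude has gained the factor $\Phi_{\eta_j}(l)/\Phi_{\eta_j}(k)$. Applying (5.2) with $\omega$ and then with $\omega'$, we get admissible solutions for the new potential for all the remaining indices.

After $|I|$ steps we obtain a real potential $v_I$ satisfying (2.6). It has the form
$$v_I=\sum_{i=1}^3u_I(\cdot-y_i),$$
where $u_I$ is supported in $\Pi$ and is $O(\varepsilon)$ in $C^m$. There are finitely many sets $I$, so one small $\varepsilon$ suits all of them. By (1.4) and (2.6) we have $f_I\not\equiv0$, and hence $u_I\not\equiv0$.

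Finally, let $b_I=\prod_{j\in I}b_{a_j}b_{a_{N+j}}$. For $I\ne I'$ the function $b_{I'}/b_I$ has a zero in $\mathbb C\setminus\{0\}$, because the numbers $\pm a_j$ are distinct. By Lemma 3.3, $v_I$ and $v_{I'}$ are not congruent. Theorem 2.2 is proved.

## 6. Proof of Proposition 5.1

There are two difficulties. The right inverse of the linearized system loses derivatives. We turn this into a loss in the order of vanishing at $\partial\Pi$, which the quadratic term restores. The linearized system also has a finite-dimensional cokernel. One part of it is harmless by reciprocity, and the other part is controlled by the quadratic term. A similar use of quadratic terms against linear obstructions appears, in another context, in [CR].

We put $\mu_{N+j}=\bar\mu_j$ and $\mathbf u=(u,\mu_1,\dots,\mu_{2N})$, and write (5.1) as
$$\mathcal L\mathbf u=\mathcal C(\mathbf u),\qquad\mathcal L\mathbf u=(P_j\mu_j-u)_{j=1}^{2N},\qquad\mathcal C(\mathbf u)=(u\mu_j)_{j=1}^{2N}.$$
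A tuple $g=(g_j)_{j=1}^{2N}$ is called *real* if $g_{N+j}=\bar g_j$ for $j\le N$. We call $\mathbf u$ real if $u$ and $(\mu_j)$ are real. Both $\mathcal L$ and $\mathcal C$ preserve reality.

Let $\langle g,\pi\rangle=\sum_j\int g_j\pi_j\,dx$. Let $\mathcal N$ be the space of tuples $\pi$ of smooth functions on $\mathbb R^2$ such that
$$(\Delta+E)(\pi_j/\mathsf e_j)=0\ \text{ for all } j,\qquad\sum_j\pi_j=0.\tag{6.1}$$
This is the kernel of the transpose of $\mathcal L$. Its elements are real-analytic.

Let $\delta(x)=\operatorname{dist}(x,\mathbb R^2\setminus\Pi)$. Denote by $C^r_\Pi$ the space of functions in $C^r(\mathbb R^2)$ supported in $\Pi$. Denote by $W_r$ the space of measurable functions which vanish outside $\Pi$ and have finite norm $\|\delta^{-r}g\|_{L^\infty(\Pi)}$. We use the same notation for tuples. Then
$$C^r_\Pi\subset W_r,\qquad W_r\cdot W_r\subset W_{2r}.$$
Finally, $G$ denotes a real radial fundamental solution of $\Delta+E$.

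*6.1. The linearized system.*

**Lemma 6.1.** *The space $\mathcal N$ is finite-dimensional. Let $\pi^1,\dots,\pi^L$ be a basis of $\mathcal N$ consisting of real tuples. Then there are real tuples $\chi^1,\dots,\chi^L\in C^\infty_\Pi$ dual to this basis, an integer $\ell$, and a linear operator $\mathcal R$ preserving reality, with the following property. For every integer $r\ge\ell$, the map*
$$\mathcal R:\ W_r\to C^{r-\ell}_\Pi\times W_{r-\ell},\qquad g\mapsto(u,(\mu_j)),$$
*is bounded and, in the sense of distributions on $\mathbb R^2$,*
$$\mathcal L\mathcal Rg=g-\sum_{i=1}^L\langle g,\pi^i\rangle\chi^i.\tag{6.2}$$

*Proof. Step 1: an inverse modulo finite rank.* As polynomials in $\xi=\nabla$, the $P_j=(\xi+ik^j)^2+E$ are irreducible and pairwise non-proportional. So $P_j$ and $Q_j=\prod_{i\ne j}P_i$ are coprime. Taking resultants and multiplying them together, we find a non-constant polynomial $\alpha$ of one variable and polynomials $A_{jn},B_{jn}$ such that
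$$\alpha(\partial_n)=A_{jn}P_j+B_{jn}Q_j,\qquad n=1,2,\quad j=1,\dots,2N.$$
Suppose that the only non-zero component of $g$ is $g_j=\alpha(\partial_n)h$. Then $\mathcal L\mathbf u=g$ is solved by
$$u=-B_{jn}Q_jh,\qquad\mu_j=A_{jn}h,\qquad\mu_i=-B_{jn}(Q_j/P_i)h\quad(i\neq j).\tag{6.3}$$

Let $\{\phi_i\}$ be a basis of solutions of $\alpha(-d/dt)\phi=0$, and let $\{\vartheta_i\}\subset C_0^\infty(]-s,s[)$ be a dual family. For a function $h$ supported in $[-s,s]$ put $\mathsf ph=\sum_i(\int h\phi_i)\vartheta_i$. Let $\mathsf th$ be the solution of
$$\alpha(d/dt)\,\mathsf th=h-\mathsf ph$$
which vanishes for $t<-s$. It also vanishes for $t>s$, because $h-\mathsf ph$ is orthogonal to all $\phi_i$.

Let $\mathsf p_n,\mathsf t_n$ denote these operators acting in the variable $x_n$. They are bounded on each $C^r_\Pi$, and
$$h=\alpha(\partial_1)\mathsf t_1h+\alpha(\partial_2)\mathsf t_2\mathsf p_1h+\mathsf p_2\mathsf p_1h.$$
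Together with (6.3), this gives an integer $\ell_0$ and an operator $\mathcal R_0:C^r_\Pi\to C^{r-\ell_0}_\Pi$, $r\ge\ell_0$, such that
$$\mathcal L\mathcal R_0=1-\mathsf P.$$
Here $\mathsf P=\mathsf p_2\mathsf p_1$ acts componentwise. It has finite rank, takes values in $C^\infty_\Pi$, and is given by integration against exponential polynomials.

*Step 2: the cokernel.* The range $\mathcal L(C^\infty_\Pi)$ contains $C^\infty_\Pi\cap\ker\mathsf P$. Hence it is the common kernel of finitely many functionals, each given by a tuple of exponential polynomials. Such a tuple annihilates the range, so it satisfies (6.1) in $\Pi$ and therefore everywhere. Conversely, $\mathcal N$ annihilates the range. Thus
$$\dim\mathcal N<\infty,\qquad\mathcal L(C^\infty_\Pi)=\{g\in C^\infty_\Pi:\ g\perp\mathcal N\}.$$
The space $\mathcal N$ is invariant under the conjugation that defines reality. So real bases $\pi^i$ and real dual families $\chi^i$ exist.

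For $g\in C^r_\Pi$, let $g'$ be the right-hand side of (6.2). Then $\mathsf Pg'=g'-\mathcal L\mathcal R_0g'$ belongs to the finite-dimensional space $\operatorname{Ran}\mathsf P\cap\mathcal N^\perp$. On this space $\mathcal L$ has a linear right inverse with values in $C^\infty_\Pi$. Adding its value at $\mathsf Pg'$ to $\mathcal R_0g'$, we obtain an operator $\mathcal R_1:C^r_\Pi\to C^{r-\ell_0}_\Pi$ satisfying (6.2).

*Step 3: non-smooth data.* The function $G_j=G/\mathsf e_j$ is a fundamental solution of $P_j$. On bounded sets it satisfies $|\partial^\sigma G_j(x)|\le C_\sigma|x|^{-1-|\sigma|}$. Take $\zeta\in C_0^\infty(\mathcal B_{1/2})$ equal to $1$ on $\mathcal B_{1/4}$, and put
$$(\mathcal Sg)_j(x)=\int_\Pi\zeta\Big(\frac{x-y}{\delta(y)}\Big)G_j(x-y)\,g_j(y)\,dy.$$
On the support of the integrand we have $\delta(y)\le2\delta(x)$. So $\mathcal S$ is bounded on $W_r$.

Moreover, $\mathcal L(0,\mathcal Sg)=g-\mathcal Tg$, where $\mathcal T$ acts componentwise by kernels $T_j(x,y)$. These kernels are smooth in $x$, are supported in $\delta(y)/4\le|x-y|\le\delta(y)/2$, and satisfy
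$$|\partial_x^\sigma T_j(x,y)|\le C_\sigma\,\delta(y)^{-3-|\sigma|}.$$
Hence $\mathcal T:W_r\to C^{r-3}_\Pi$ is bounded. Also $g-\mathcal Tg\perp\mathcal N$. Therefore the operator
$$\mathcal Rg=(0,\mathcal Sg)+\mathcal R_1\mathcal Tg$$
satisfies (6.2) and the required bounds, with $\ell=\ell_0+3$. Averaging $\mathcal R$ with its conjugate makes it preserve reality. ∎

*6.2. The quadratic obstructions.* For $i\ne j$, let $\pi^{(ij)}$ be the tuple whose $i$-th component is $\mathsf e_i\mathsf e_j$, whose $j$-th component is $-\mathsf e_i\mathsf e_j$, and whose other components vanish. These tuples span a subspace $\mathcal N_0\subset\mathcal N$, which is invariant under conjugation. It is a proper subspace, since it contains no non-zero constant tuple. We choose the real basis of Lemma 6.1 so that $\pi^{M+1},\dots,\pi^L$ span $\mathcal N_0$, where $M\ge1$.

Let $P=\prod_jP_j$. This operator has real coefficients. For real $h\in C_0^\infty(\Pi)$, the tuple
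$$\mathbf u[h]=(Ph,\,Q_1h,\dots,Q_{2N}h)$$
is real and satisfies $\mathcal L\mathbf u[h]=0$. We put
$$\mathcal Q(h)=\big(\langle\mathcal C(\mathbf u[h]),\pi^i\rangle\big)_{i=1}^M\in\mathbb R^M.$$
The map $\mathcal Q$ is quadratic, and it is additive on functions with disjoint supports.

**Lemma 6.2.** *Let $\pi\in\mathcal N\setminus\mathcal N_0$ be real, and let $O\subset\Pi$ be an open disk. Then $\langle\mathcal C(\mathbf u[h]),\pi\rangle$ takes both signs on real functions $h\in C_0^\infty(O)$.*

*Proof.* Let $u=Ph$, $\mu_j=Q_jh$ and $w_j=\pi_j/\mathsf e_j$. The function $\mathsf e_j\mu_j$ has compact support and $(\Delta+E)(\mathsf e_j\mu_j)=\mathsf e_ju$. Hence $\mathsf e_j\mu_j=G*(\mathsf e_ju)$, and
$$\langle\mathcal C(\mathbf u[h]),\pi\rangle=\frac12\iint u(x)\,G(x-y)\,U(x,y)\,u(y)\,dx\,dy,\tag{6.4}$$
where
$$U(x,y)=\sum_j\big(w_j(x)\mathsf e_j(y)+\mathsf e_j(x)w_j(y)\big).$$
The function $U$ is real, analytic and symmetric. By (6.1), it solves the Helmholtz equation in each variable and vanishes for $x=y$.

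We have $U\not\equiv0$. Otherwise the linear independence of the $\mathsf e_j$ would give $w_j=\sum_ic_{ji}\mathsf e_i$ with $c_{ji}=-c_{ij}$, that is, $\pi\in\mathcal N_0$.

Let $\nu\ge1$ be the least order of vanishing of $U(x,\cdot)$ at $x$, over all $x$. Then
$$U(x,y)=H_x(x-y)+O(|x-y|^{\nu+1}),$$
where $H_x$ is a real homogeneous polynomial of degree $\nu$. By analyticity, $H_x\neq0$ for a dense set of $x$. By symmetry, $\nu$ is even. As the lowest Taylor term of a solution of the Helmholtz equation, $H_x$ is harmonic. So it takes both signs whenever it is not zero.

Locally, convolution with $G$ is a classical pseudodifferential operator with principal symbol $-|p|^{-2}$. Hence the operator $\mathcal A$ with kernel $G(x-y)U(x,y)$ has order $-\nu-2$ and principal symbol
$$-H_x(i\partial_p)|p|^{-2}=c_\nu H_x(p)\,|p|^{-2\nu-2},\qquad c_\nu\in\mathbb R\setminus\{0\}.$$
Here we used the identity $H(\partial_p)F(|p|^2)=2^\nu H(p)F^{(\nu)}(|p|^2)$, valid for harmonic homogeneous $H$ of degree $\nu$.

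The right-hand side of (6.4) equals $\frac12\int h\,P^t\mathcal APh\,dx$. Take $h=\chi(x)\cos(t\,px)$, with real $\chi\in C_0^\infty(O)$ and $|p|=1$. As $t\to+\infty$, this expression is
$$t^{8N-\nu-2}\Big(\frac{c_\nu}{4}\int H_x(p)\,\chi^2(x)\,dx+o(1)\Big).$$
Concentrating $\chi$ near a point where $H_x\ne0$ and choosing $p$, we obtain either sign. ∎

**Lemma 6.3.** *There are real $h_1,\dots,h_n\in C_0^\infty(\Pi)$ with disjoint supports, and numbers $t_i^0>0$, such that the vectors $\mathcal Q(h_i)$ span $\mathbb R^M$ and $\sum_it_i^0\mathcal Q(h_i)=0$.*

*Proof.* We use the theorem of Bárány [Ba]: if each of the sets $S_0,\dots,S_p\subset\mathbb R^p$ contains $0$ in its convex hull, then $0$ lies in the convex hull of some points $s_0\in S_0,\dots,s_p\in S_p$.

Fix an infinite sequence of disjoint open disks in $\Pi$. Suppose that functions have been chosen in finitely many of these disks, and that their vectors $\mathcal Q$ span a subspace $V\ne\mathbb R^M$ and satisfy a linear relation with all coefficients positive. Initially the family is empty and $V=\{0\}$.

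For each unused disk $O$, consider the non-zero classes in $\mathbb R^M/V$ of the vectors $\mathcal Q(h)$, $h\in C_0^\infty(O)$. By Lemma 6.2, no non-zero linear functional is non-negative on this set. So its convex hull contains $0$.

Bárány's theorem now gives new functions, supported in different unused disks, whose vectors do not lie in $V$ but have a positive combination lying in $V$. Express this combination through the old vectors, and add a large multiple of the old relation. This yields a relation with all coefficients positive for the enlarged family. The dimension of $V$ has increased, so the process ends after at most $M$ steps. ∎

*6.3. End of the proof.* For $t$ near $t^0$ and small real $\varepsilon$, put
$$\mathbf u_0=\varepsilon\sum_i\sqrt{t_i}\;\mathbf u[h_i].$$
By Lemma 6.1, $\mathcal R\mathcal C$ is a bounded quadratic map from $W_r$ to $W_{2r-\ell}$, and $2r-\ell>r$ for $r>\ell$. By the inverse function theorem, the equation
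$$\mathbf u=\mathbf u_0+\mathcal R\,\mathcal C(\mathbf u)\tag{6.5}$$
has a real solution $\mathbf u=\mathbf u_0+O(\varepsilon^2)$ in $W_{\ell+1}$, depending smoothly on $(\varepsilon,t)$.

Iterating (6.5), we see that $\mathbf u\in W_r$ and $u\in C^r_\Pi$ for every $r$, with norms $O(\varepsilon)$. By (6.2),
$$P_j\mu_j-u(1+\mu_j)=d_j,\qquad(d_j)=-\sum_{i=1}^Lc_i\chi^i,\qquad c_i=\langle\mathcal C(\mathbf u),\pi^i\rangle.\tag{6.6}$$
By elliptic regularity, the $\mu_j$ are smooth and are $O(\varepsilon)$ in every $C^r$. It remains to achieve $c_1=\dots=c_L=0$.

The function $\varepsilon^{-2}(c_1,\dots,c_M)$ is smooth in $(\varepsilon,t)$, and at $\varepsilon=0$ it equals $\sum_it_i\mathcal Q(h_i)$. By Lemma 6.3 and the implicit function theorem, there is $t(\varepsilon)=t^0+O(\varepsilon)$ for which
$$c_1=\dots=c_M=0.\tag{6.7}$$

Let $\omega_j=\mathsf e_j(1+\mu_j)$. By (6.6), $(\Delta+E-u)\omega_j=\mathsf e_jd_j$. Apply Green's formula to $\omega_i,\omega_j$ in a large disk. The boundary term is the same as for $\mathsf e_i,\mathsf e_j$, so it vanishes. Hence
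$$\int\mathsf e_i\mathsf e_j\big((1+\mu_j)d_i-(1+\mu_i)d_j\big)\,dx=0.$$
Consequently $|\langle d,\pi^{(ij)}\rangle|\le C\varepsilon\max_p|c_p|$. Since the $\pi^{(ij)}$ span $\mathcal N_0$, this gives
$$|c_i|\le C\varepsilon\max_p|c_p|,\qquad i=M+1,\dots,L.$$
Together with (6.7), it follows that all $c_i$ vanish for small $\varepsilon$. Thus (5.1) holds.

Finally, $u=\varepsilon Ph+O(\varepsilon^2)$, where $h=\sum_i\sqrt{t_i^0}\,h_i$ is non-zero and compactly supported. So $Ph\not\equiv0$, and $u\not\equiv0$ for small $\varepsilon>0$. Proposition 5.1 is proved.

## 7. Proof of Theorem 2.3

Let $S_j=[-jR,jR]^2$, $j=1,2,3$. We may assume that $v_0$ has compact support.

*7.1. Orthogonal coordinates on $S_3$.* We first construct a solution of (1.1) for $v_0$ near $S_3$ of the form
$$\omega=e^{iqx_1-\eta x_2}(1+\mu),\qquad\|\mu\|_{C^1(S_3)}=O(\eta^{-1}),\quad\eta\to+\infty,$$
by the method of [H]. The equation for $\mu$ is
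$$(\Delta+2iq\partial_1-2\eta\partial_2)\mu=v_0(1+\mu).$$
Consider it on a large square, for functions periodic in $x_1$ and antiperiodic in $x_2$. On the corresponding frequencies $p$, the number $|p_2|$ is bounded below, and the symbol of the operator has imaginary part $-2\eta p_2$. So the inverse operator has norm $O(\eta^{-1})$ in $H^3$. The Neumann series gives $\mu$, which is smooth by elliptic regularity.

Put $X^0=x_1+q^{-1}\operatorname{Im}\log(1+\mu)$. Then $X^0-x_1=O(\eta^{-2})$ in $C^1(S_3)$. Since $v_0$ is real, $\operatorname{div}(|\omega|^2\nabla X^0)=0$. So there is a function $Z$ on $S_3$ with
$$\nabla Z=-2\eta|\omega|^2\nabla^\perp X^0,\qquad Z(0,3R)=e^{-6\eta R}.$$
We have
$$\partial_1Z=e^{-2\eta x_2}O(\eta^{-1}),\qquad\partial_2Z=-2\eta e^{-2\eta x_2}\big(1+O(\eta^{-1})\big).$$
Integrating along the upper side of $S_3$ and then downwards, we get $Z=e^{-2\eta x_2}(1+O(\eta^{-1}))>0$.

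Put $Y^0=-(2\eta)^{-1}\log Z$ and $\gamma=|\omega|^2/Z=1+O(\eta^{-1})$. Then on $S_3$
$$\nabla Y^0=\gamma\,\nabla^\perp X^0,\qquad\omega=\sqrt\gamma\,e^{iqX^0-\eta Y^0},$$
and $(X^0,Y^0)\to(x_1,x_2)$ in $C^1(S_3)$ as $\eta\to+\infty$. The computation (4.2) is local. So formula (2.2) for $(X^0,Y^0)$ gives $v_+=v_0$ on $S_3$. We fix a large $\eta$.

*7.2. Continuation to an orthogonal net.* Let $\chi\in C_0^\infty(\operatorname{int}S_3)$ equal $1$ on an open neighbourhood $O$ of $S_2$. Put
$$\hat X=x_1+\chi\,(X^0-x_1),\qquad\hat Y=x_2+\chi\,(Y^0-x_2).$$
Define small angles $\alpha_1,\alpha_2\in C_0^\infty(\operatorname{int}S_3)$ by
$$\nabla\hat Y\parallel(-\sin\alpha_1,\cos\alpha_1),\qquad\nabla\hat X\parallel(\cos\alpha_2,\sin\alpha_2).$$
They coincide on $O$. The closed half-strips
$$\Sigma_1=\{x_1\le2R,\ |x_2|\le2R\},\qquad\Sigma_2=\{|x_1|\le2R,\ x_2\le2R\}$$
intersect exactly in $S_2\subset O$. So a partition of unity gives a small function $\alpha\in C_0^\infty(\operatorname{int}S_3)$ equal to $\alpha_1$ on $\Sigma_1$ and to $\alpha_2$ on $\Sigma_2$. We add three reflected copies of it, so that $\alpha$ becomes odd with respect to each of the lines $x_1=3R$ and $x_2=3R$.

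Consider the two mutually orthogonal families of curves
$$\frac{dx_2}{dx_1}=\tan\alpha,\qquad\frac{dx_1}{dx_2}=-\tan\alpha.$$
Let $Y(x)$ be the limit of $x_2$, as $x_1\to-\infty$, along the curve of the first family through $x$. Let $X(x)$ be the limit of $x_1$, as $x_2\to-\infty$, along the curve of the second family through $x$. These functions are smooth, their gradients are orthogonal, and $\partial_1X>0$, $\partial_2Y>0$.

By the oddness of $\alpha$, each curve of the first family is symmetric about the line $x_1=3R$, and each curve of the second family is symmetric about the line $x_2=3R$. Hence $X=x_1$ and $Y=x_2$ outside a compact set. Thus $(X,Y)$ is an orthogonal net.

Let $x\in S_1$. Since $\alpha$ is small, the curve of the first family going to the left from $x$ stays in $\Sigma_1$. So it is a level curve of $\hat Y$, and $Y(x)=\hat Y(x)=Y^0(x)$. In the same way $X=X^0$ on $S_1$. Therefore $v_+=v_0$ on $S_1\supset\mathcal B_R$.

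*7.3. Non-congruence.* Choose $\rho$ so that $(X,Y)=(x_1,x_2)$ outside $\mathcal B_\rho$. Choose $y_1,y_2,y_3$ so that (2.5) holds with $J=4$ and $y_4=0$. As in Section 4.2, insert copies of a net (2.4) with $\beta\not\equiv0$ at $y_1,y_2,y_3$. This does not change $v_+$ on $\mathcal B_\rho$, which we may assume to contain $\mathcal B_R$.

By Theorem 2.1, the potentials $v_\pm$ of the resulting net have the same cross section and are not translates of each other. By Lemma 3.3(2), they are not congruent. Theorem 2.3 is proved.
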